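\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Two weight factorization and bump conditions]{A two weight factorization theorem and the necessity of bump conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
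We prove a factorization theorem of Jones type for the pairs of weights on which all Calder\'on--Zygmund operators are bounded. Up to domination, these pairs are given by an explicit formula in two free functions. It follows that the two-sided $A_p$ bump condition is necessary and sufficient once the Young functions may depend on the point. We also obtain a two weight extrapolation theorem without loss, and show that an arbitrary operator obeys this bump theorem if and only if it has a sparse bound. Finally, we find the exact scope of a theorem of P\'erez and Rela and give a one-cube characterization for the Hardy--Littlewood maximal operator.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
This paper gives a converse to the bump theorems of two weight theory and derives it from a factorization theorem. We work in $\R^n$. Cubes are open, with sides parallel to the axes, and $\av{f}_Q$ is the average of $f$ on $Q$. A weight is a nonnegative locally integrable function that is not zero a.e. For $1<p<\infty$ put
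\[
\|\phi\|_{p,\sigma}=\Big(\int|\phi|^p\sigma^{1-p}\Big)^{1/p},
\]
with the convention $0\cdot\infty=0$, so that $\|h\sigma\|_{p,\sigma}=\|h\|_{L^p(\sigma)}$. We write $\|T(\cdot\sigma)\|_{L^p(w)}$ for the least $C$ such that $\|T\phi\|_{L^p(w)}\le C\|\phi\|_{p,\sigma}$ for all bounded $\phi$ of compact support. Unless stated otherwise, constants depend only on $n$ and the exponents.

For the Hardy--Littlewood maximal operator $M$, Sawyer \cite{Sa} characterized the finiteness of this norm by testing $M$ on the functions $\sigma\chi_Q$. The condition
\begin{equation}\label{eq:Ap}
\sup_Q\ \av{w}_Q\av{\sigma}_Q^{p-1}<\infty
\end{equation}
is necessary but not sufficient. Neugebauer \cite{Ne} and P\'erez \cite{Pe2} made it sufficient by replacing averages with larger norms, or \emph{bumps}. Let $\Phi$ be a Young function with conjugate $\bar\Phi$, let $\|\cdot\|_{\Phi,Q}$ be its Luxemburg average, and let $M_\Phi$ be the associated maximal operator. P\'erez and Rela \cite{PR} proved that
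\begin{equation}\label{eq:PR}
\|M(\cdot\sigma)\|_{L^p(w)}^p\le C\,[w,\sigma,\Phi]_{A_p}[\sigma,\bar\Phi]_{W_p},
\end{equation}
where
\[
[w,\sigma,\Phi]_{A_p}=\sup_Q\av{w}_Q\|\sigma^{1/p'}\|_{\Phi,Q}^p,\qquad
[\sigma,\bar\Phi]_{W_p}=\sup_Q\frac1{\sigma(Q)}\int_QM_{\bar\Phi}(\sigma^{1/p}\chi_Q)^p .
\]
They point to the problem of finding a characterization that resembles \eqref{eq:Ap}, and to the need for better conditions for singular integrals.

The basic result for singular integrals was conjectured by Cruz-Uribe and P\'erez \cite{CP} and proved by Lerner \cite{Le1}; for $p=2$ see also \cite{NRTV}. Recall that $\Theta\in B_p$ means $\int_1^\infty\Theta(t)t^{-p-1}dt<\infty$.

\begin{theorem}[\cite{Le1}]\label{thm:bump}
If $\bar\Phi\in B_p$, $\bar\Psi\in B_{p'}$ and
\begin{equation}\label{eq:bump}
\sup_Q\ \|\sigma^{1/p'}\|_{\Phi,Q}\,\|w^{1/p}\|_{\Psi,Q}<\infty,
\end{equation}
then $\|T(\cdot\sigma)\|_{L^p(w)}<\infty$ for every Calder\'on--Zygmund operator $T$.
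\end{theorem}

Later work weakened the hypothesis, through entropy bumps \cite{TV} and separated bumps (see \cite{Zh} for $p=2$). Orlicz bump conditions are not necessary: see Slav\'ikov\'a \cite{Sl} for $M$, and Remark \ref{rem:needed} below. Necessary and sufficient conditions are known for particular operators, such as the Hilbert and Riesz transforms in $L^2$ \cite{LSSU,La,Riesz}. They involve testing the operator itself.

One weight theory offers a second description of the good weights, Jones' factorization theorem \cite{Jo1,CJR}. Its natural two weight analogue concerns the pairs with
\begin{equation}\label{eq:plain}
w\le g\,(K/Mf)^{p-1},\qquad \sigma\le f\,(K/Mg)^{p'-1}.
\end{equation}
These pairs satisfy \eqref{eq:Ap}. They are studied in \cite[Chapter 6]{CMP}, where the question of a converse is raised. The converse is false, as we show in the Appendix. Nor is \eqref{eq:plain} sufficient for singular integrals, already when $f=1$ \cite{Pe1}.

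We show that one change in each of \eqref{eq:bump} and \eqref{eq:plain} makes both conditions exact. In \eqref{eq:bump} we let the Young functions depend on the point.

\begin{definition}
A \emph{variable Young function} is a measurable function $\Phi(x,t)$ which is a Young function of $t$ for each $x$. Its conjugate is $\bar\Phi(x,t)=\sup_{s\ge0}(st-\Phi(x,s))$. We set
\begin{gather*}
\|h\|_{\Phi,Q}=\inf\Big\{\lambda>0:\frac1{|Q|}\int_Q\Phi\Big(x,\frac{|h(x)|}\lambda\Big)dx\le1\Big\},\\
\alpha_p(\bar\Phi)=\operatorname*{ess\,sup}_x\int_1^\infty\frac{\bar\Phi(x,t)}{t^p}\frac{dt}t .
\end{gather*}
We denote by $[w,\sigma]_{\mathcal B_p}$ the infimum of the supremum in \eqref{eq:bump} over all variable Young functions with $\alpha_p(\bar\Phi)\le1$ and $\alpha_{p'}(\bar\Psi)\le1$.
\end{definition}

The bound $1$ is only a normalization. In \eqref{eq:plain} we replace $M$ by a sum of maximal operators, one for each level of the product of the averages of $f$ and $g$.

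\begin{definition}\label{def:layers}
For weights $f,g$ put
\[
m(Q)=\av{f}_Q\av{g}_Q,\qquad m^*(Q)=\sup_{R\supset Q}m(R).
\]
The pair $(f,g)$ is \emph{admissible} if $\sup_{|R|\ge V}m(R)\to0$ as $V\to\infty$. In that case $0<m^*(Q)<\infty$ for all $Q$. The \emph{layers} of $(f,g)$ are the families
\[
\cL_k=\{Q:\ 2^{k-1}<m^*(Q)<2^{k+1}\},\qquad k\in\Z,
\]
and its \emph{layered maximal operator} is
\[
\fM h=\sum_{k\in\Z}M_kh,\qquad M_kh(x)=\sup_{x\in Q\in\cL_k}\av{|h|}_Q ,
\]
where an empty supremum is $0$.
\end{definition}

Every cube lies in some layer, so $\fM h\ge Mh$.

\subsection{Main results}
The following is the central result of the paper. The norm $\|T\|_{CZ}$ is defined in Section \ref{sec:CZ}.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and let $w,\sigma$ be weights. The following are equivalent.
\begin{enumerate}
\item[(i)] $\|T(\cdot\sigma)\|_{L^p(w)}<\infty$ for every Calder\'on--Zygmund operator $T$.
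\item[(ii)] There are $K>0$ and an admissible pair $(f,g)$, with layered maximal operator $\fM$, such that almost everywhere
\begin{equation}\label{eq:fac}
w\le g\,(K/\fM f)^{p-1},\qquad \sigma\le f\,(K/\fM g)^{p'-1}.
\end{equation}
\item[(iii)] $[w,\sigma]_{\mathcal B_p}<\infty$.
\end{enumerate}
Moreover,
\[
\sup_{\|T\|_{CZ}\le1}\|T(\cdot\sigma)\|_{L^p(w)}\ \sim\ \inf K\ \sim\ [w,\sigma]_{\mathcal B_p}.
\]
\end{theorem}

Thus every admissible $(f,g)$ produces a good pair of weights, and every good pair is dominated by one of these. No regularity of $w$ or $\sigma$ is assumed. The implication (iii)$\Rightarrow$(i) is the known proof of Theorem \ref{thm:bump}. The new implications are (i)$\Rightarrow$(ii)$\Rightarrow$(iii).

For one positive operator, a factorization follows from the converse of Schur's test \cite{Ga}; see \cite{Ja} for maximal operators and \cite{HV} for positive dyadic operators. Here we need two test functions that control a whole class of operators. We let the test functions select the operator $\fM$ against which they are tested, and we resolve the circularity by a fixed point theorem.

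Our first consequence concerns the bilinear maximal function
\[
\cM(f,g)(x)=\sup_{Q\ni x}\av{|f|}_Q\av{|g|}_Q .
\]
An estimate of a form by $\|\cM(f,g)\|_{L^1}$ is one of the usual ways to state a $(1,1)$ sparse bound.

\begin{corollary}\label{cor:sparse}
Let $1<p<\infty$. For measurable $f,g$, neither of them zero a.e.,
\[
\|\cM(f,g)\|_{L^1}\sim\inf_{w,\sigma}\ [w,\sigma]_{\mathcal B_p}\|f\|_{p,\sigma}\|g\|_{p',w}.
\]
Hence an operator $T$, not necessarily linear, satisfies $\|T(\cdot\sigma)\|_{L^p(w)}\le C[w,\sigma]_{\mathcal B_p}$ for all pairs of weights if and only if it has a sparse bound $\int|T\phi||\psi|\le C'\|\cM(\phi,\psi)\|_{L^1}$.
\end{corollary}

The second is an analogue of Rubio de Francia's theorem \cite{RdF} for the class in Theorem \ref{thm:main}. In contrast with the one weight case, linear dependence on the constant of the weights is preserved.

\begin{corollary}\label{cor:extra}
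Let $1<p_0<\infty$ and let $u,f$ be measurable functions such that
$\|u\|_{L^{p_0}(w)}\le[w,\sigma]_{\mathcal B_{p_0}}\|f\|_{p_0,\sigma}$
for all pairs of weights. Then, for every $1<p<\infty$ and all pairs of weights,
\[
\|u\|_{L^{p}(w)}\le C\,[w,\sigma]_{\mathcal B_{p}}\|f\|_{p,\sigma}.
\]
\end{corollary}

We now return to \eqref{eq:PR}. With variable Young functions, its right-hand side is an exact formula for the operators
\[
A_{\cS}\phi=\Big(\sum_{Q\in\cS}\av{|\phi|}_Q^p\chi_Q\Big)^{1/p}.
\]
Here $\cS$ is a \emph{sparse} family: it lies in a dyadic lattice, and there are disjoint sets $E_Q\subset Q$ with $|E_Q|\ge|Q|/4$. For $p=2$ these are the sparse square functions.

\begin{theorem}\label{thm:one}
With $\Phi$ ranging over variable Young functions,
\[
\sup_{\cS}\|A_{\cS}(\cdot\sigma)\|^p_{L^p(w)}\sim\inf_\Phi\,[w,\sigma,\Phi]_{A_p}[\sigma,\bar\Phi]_{W_p}\sim\inf_{\alpha_p(\bar\Phi)\le1}[w,\sigma,\Phi]_{A_p}.
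\]
\end{theorem}

For $M$ itself there is also a condition on one cube at a time. Call $(\theta_k)_{k\in\Z}$ a \emph{splitting} if the $\theta_k$ are nonnegative measurable functions with $\sum_k\theta_k\le1$. When $\sigma(Q)>0$, define $k(Q)$ by $2^{k(Q)}\le\av{\sigma}_Q<2^{k(Q)+1}$. Let $\cD^1,\dots,\cD^{3^n}$ be the shifted dyadic lattices of Section \ref{sec:CZ}.

\begin{theorem}\label{thm:M}
$\|M(\cdot\sigma)\|^p_{L^p(w)}$ is comparable to the infimum of the constants $K$ for which some splitting satisfies
\begin{equation}\label{eq:M}
\av{w}_Q\av{\sigma}_Q^{p-1}\le\frac K{\sigma(Q)}\int_Q\theta_{k(Q)}\,\sigma
\end{equation}
for all $Q\in\bigcup_t\cD^t$ with $\sigma(Q)>0$.
\end{theorem}

\begin{remark}\label{rem:needed}
The dependence on the point cannot be removed from Theorem \ref{thm:main}. Let $w=\chi_{[0,1]^n}$ and let $\sigma\in L^1$ be supported in $[2,3]^n$. Then (i) holds. If $\Phi$ does not depend on $x$ and $\bar\Phi\in B_p$, then $L^{p,\infty}\subset L^{\bar\Phi}$ on each cube. So \eqref{eq:bump} would force $\sigma^{1/p'}\in L^{p',1}$, which need not hold.

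The two bumps cannot be separated either. Kakaroumpas \cite{Ka} constructed a pair for which the sparse square functions are uniformly bounded in both directions on $L^2$ but the Hilbert transform is unbounded. By Theorem \ref{thm:one}, this pair satisfies both one-sided variable bump conditions.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} concerns the whole class of Calder\'on--Zygmund operators. It gives no necessary condition for a single one, such as the Hilbert transform. As in Jones' theorem, our conditions assert the existence of auxiliary functions. We do not treat spaces of homogeneous type, the setting of \cite{PR}.
\end{remark}

\subsection{Outline}
Section \ref{sec:prelim} contains the tools: the link between singular integrals and $\cM$, the construction of Young functions from splittings, and the basic estimate for $\fM$. The results above are proved in Section \ref{sec:proofs}. The Appendix gives a pair that satisfies \eqref{eq:Ap} but not \eqref{eq:plain}.

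\section{Preliminaries}\label{sec:prelim}

\subsection{Dyadic cubes and singular integrals}\label{sec:CZ}
We fix dyadic lattices $\cD^1,\dots,\cD^{3^n}$ such that every cube $Q$ lies in some $P\in\bigcup_t\cD^t$ with $\ell(P)\le6\ell(Q)$; see \cite{LN}. Boundaries of cubes are null sets and will be ignored.

A Calder\'on--Zygmund operator is a bounded operator on $L^2$ given, off the diagonal, by a kernel with
\[
|\mathcal K(y,z)|\le A|y-z|^{-n},\qquad|\nabla\mathcal K(y,z)|\le A|y-z|^{-n-1}.
\]
Its norm $\|T\|_{CZ}$ is the sum of its $L^2$ norm and the least such $A$. Sparse domination \cite{CR,LN,Le2} gives, for bounded $\phi,\psi$ of compact support,
\begin{equation}\label{eq:sparse}
\int|T\phi||\psi|\le C\|T\|_{CZ}\|\cM(\phi,\psi)\|_{L^1}.
\end{equation}
By \cite{Le2} the same estimate holds for Dini kernels, so the smoothness chosen above plays no role in Theorem \ref{thm:main}.

Let $N_p(w,\sigma)$ be the least $N\in(0,\infty]$ such that
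\begin{equation}\label{eq:N}
\|\cM(\phi,\psi)\|_{L^1}\le N\|\phi\|_{p,\sigma}\|\psi\|_{p',w}
\end{equation}
whenever both norms on the right are finite. By monotone convergence, it is enough to consider bounded nonnegative functions of compact support. The next lemma is the classical linearization and $TT^*$ argument, and we claim no novelty for it.

\begin{lemma}\label{lem:CZ}
We have $\sup_{\|T\|_{CZ}\le1}\|T(\cdot\sigma)\|_{L^p(w)}\sim N_p(w,\sigma)$. If $N_p(w,\sigma)=\infty$, then some Calder\'on--Zygmund operator has $\|T(\cdot\sigma)\|_{L^p(w)}=\infty$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:sparse} and duality. For the lower bound, fix a smooth $\zeta$ with $\chi_{[-1,1]^n}\le\zeta\le\chi_{[-2,2]^n}$ and put $\zeta_t=t^{-n}\zeta(\cdot/t)$. Let $\phi,\psi\ge0$ be bounded with compact support. Choose a measurable function $t(x)\in2^{\Z}$ such that the operator $Lh(x)=\zeta_{t(x)}*h(x)$ satisfies $\cM(\phi,\psi)\le C\,L\phi\cdot L\psi$.

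Since $|Lh|\le CMh$, the operator $T=L^*L$ is bounded on $L^2$. Its kernel is
\[
\mathcal K(y,z)=\int\zeta_{t(x)}(x-y)\,\zeta_{t(x)}(x-z)\,dx\ge0 .
\]
The integrand vanishes unless $t(x)\ge c(|x-y|+|x-z|)$. Its derivatives of order $j\ge0$ in $(y,z)$ are therefore at most $C_j(|x-y|+|x-z|)^{-2n-j}$, and the integral of this in $x$ is at most $C_j|y-z|^{-n-j}$. Hence $\|T\|_{CZ}\le C$, while
\[
\|\cM(\phi,\psi)\|_{L^1}\le C\int T\phi\cdot\psi\le C\|T(\cdot\sigma)\|_{L^p(w)}\|\phi\|_{p,\sigma}\|\psi\|_{p',w}.
\]
This proves the lower bound. If $N_p(w,\sigma)=\infty$, take such operators $T_j$ with two weight norms at least $4^j$. They preserve positivity, so $\sum_j2^{-j}T_j$ is unbounded.
\end{proof}

\subsection{Variable Orlicz averages}
Young's inequality gives, as usual,
\begin{equation}\label{eq:Holder}
\av{|h_1h_2|}_Q\le2\|h_1\|_{\Phi,Q}\|h_2\|_{\bar\Phi,Q}.
\end{equation}
The proof of the $B_p$ theorem in \cite{Pe2} also carries over.

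\begin{lemma}\label{lem:Bp}
If $\Theta=\bar\Phi$ and $\alpha_p(\Theta)\le1$, then $\|M_\Theta h\|_{L^p}\le C\|h\|_{L^p}$.
\end{lemma}

\begin{proof}
By monotonicity $\Theta(x,1)\le p$. By convexity $\Theta(x,t)\le1/2$ for $t\le c=1/(2p)$. So $\|h\|_{\Theta,Q}>\lambda$ implies
\[
|Q|\le2\int_{Q\cap\{|h|>c\lambda\}}\Theta(x,|h|/\lambda)\,dx .
\]
Vitali's lemma gives $|\{M_\Theta h>\lambda\}|\le C\int_{\{|h|>c\lambda\}}\Theta(x,|h|/\lambda)\,dx$. Integrating against $p\lambda^{p-1}d\lambda$, we obtain
\[
\|M_\Theta h\|_{L^p}^p\le C\int|h(x)|^p\int_c^\infty\frac{\Theta(x,t)}{t^p}\frac{dt}t\,dx\le C\|h\|_{L^p}^p. \qedhere
\]
\end{proof}

All our Young functions will come from the following construction.

\begin{lemma}\label{lem:Young}
Let $\sigma$ be a weight and $(\theta_l)_{l\in\Z}$ a splitting. There is a variable Young function $\Phi$ with $\alpha_p(\bar\Phi)\le1$ such that, for every cube $Q$, every $l\in\Z$ and every $A\ge1$,
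\[
\av{\sigma\theta_l^{1-p'}}_Q\le A\,2^{lp'}\quad\Longrightarrow\quad\|\sigma^{1/p'}\|_{\Phi,Q}\le CA\,2^l .
\]
\end{lemma}

\begin{proof}
Put $s_l=2^{-l}\sigma(x)^{1/p'}$ and $t_l=(s_l/\theta_l(x))^{p'-1}$. With $q=(1+p)/2$, define
\[
\Theta(x,t)=c\,t^q+c\sum_ls_l(t-t_l)_+ ,
\]
omitting the terms with $s_l=0$ or $\theta_l(x)=0$. Since
\[
\int_0^\infty s_l(t-t_l)_+\frac{dt}{t^{p+1}}=\frac{s_lt_l^{1-p}}{p(p-1)}=\frac{\theta_l(x)}{p(p-1)},
\]
we have $\alpha_p(\Theta)\le1$ for a suitable $c=c(p)\le1$. The same identity and monotonicity show that the sum defining $\Theta$ is at most $Ct^p$. Thus $\Theta(x,\cdot)$ is finite, convex, superlinear at infinity and $o(t)$ at zero. Its conjugate $\Phi$ is then a variable Young function with $\bar\Phi=\Theta$.

Keeping one term of the sum,
\[
\Phi(x,cs_l)\le\sup_{t\ge0}\big(cs_lt-cs_l(t-t_l)_+\big)=cs_lt_l\le2^{-lp'}\sigma(x)\theta_l(x)^{1-p'} .
\]
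The inequality between the two ends is trivial for the omitted terms. Averaging over $Q$ and using convexity gives $\|\sigma^{1/p'}\|_{\Phi,Q}\le A2^l/c$.
\end{proof}

\subsection{The layered maximal operator}
The point of the next lemma is that its constant does not depend on the pair that defines the layers.

\begin{lemma}\label{lem:layer}
Let $(f,g)$ be admissible, with layered maximal operator $\fM$. For all locally integrable $h,u\ge0$,
\[
\int u\,\fM h\le C_n\int\cM(h,u).
\]
\end{lemma}

\begin{proof}
We first pass to dyadic cubes. Suppose $Q\subset P$ and $\ell(P)\le6\ell(Q)$. If $R\supset Q$, then $13R\supset P$. Hence $13^{-2n}m^*(Q)\le m^*(P)\le m^*(Q)$. With $c=13^{-2n}/2$ and
\[
\mathcal F_{k,t}=\{P\in\cD^t:\ c2^k<m^*(P)<2^{k+1}\},
\]
it follows that $M_kh\le6^n\sum_tM_{k,t}h$, where $M_{k,t}$ is the maximal operator over $\mathcal F_{k,t}$.

Next we claim that, for a large $C_1=C_1(n)$, the sets
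\[
D_k=\{c2^k<\cM(f,g)\le C_12^k\}
\]
satisfy
\begin{equation}\label{eq:major}
|P\cap D_k|\ge|P|/2,\qquad P\in\mathcal F_{k,t}.
\end{equation}
Clearly $\cM(f,g)>c2^k$ on $P$. A cube $R$ that meets $P$ and has $\ell(R)\ge\ell(P)$ satisfies $3R\supset P$, so $m(R)\le9^nm^*(P)$. The other cubes that meet $P$ lie in $3P$. By the weak type $(1,1)$ of $M$, outside a set of measure $|P|/2$ we have
\[
M(f\chi_{3P})\,M(g\chi_{3P})\le C\,m(3P)\le C\,m^*(P).
\]
This proves \eqref{eq:major}.

Now fix $k$ and $t$. By admissibility, each cube of $\mathcal F_{k,t}$ lies in a maximal one. Let $\mathcal P$ be the family generated from these maximal cubes by the following rule. The children of $P\in\mathcal P$ are the maximal $P'\in\mathcal F_{k,t}$ with $P'\subset P$ and $\av{h}_{P'}>4\av{h}_P$. They cover at most a quarter of $P$.

Let $E_P$ be $P\cap D_k$ with the children of $P$ removed. The sets $E_P$ are disjoint, and $|E_P|\ge|P|/4$ by \eqref{eq:major}. Since $M_{k,t}h\le4\sum_{P\in\mathcal P}\av{h}_P\chi_P$,
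\[
\int u\,M_{k,t}h\le16\sum_{P\in\mathcal P}\av{h}_P\av{u}_P|E_P|\le16\int_{D_k}\cM(h,u).
\]
The sets $D_k$ have bounded overlap, so we may sum in $k$ and $t$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We begin with the existence of the factorization. We use the theorem of Fan and Glicksberg \cite{Fan,Gl}: if $X$ is a nonempty compact convex subset of a Hausdorff locally convex space, and $\Gamma$ is a correspondence from $X$ to $X$ with nonempty convex values and closed graph, then $\xi\in\Gamma(\xi)$ for some $\xi\in X$.

\begin{proposition}\label{pro:fac}
If $N=N_p(w,\sigma)<\infty$, then \eqref{eq:fac} holds for some admissible pair, with $K\le CN$.
\end{proposition}

\begin{proof}
Fix strictly positive $F_0\in L^p(\sigma)$ and $G_0\in L^{p'}(w)$ of norm at most $1/2$. Let
\[
X=\{(F,G):\ F\ge F_0,\ G\ge G_0,\ \|F\|_{L^p(\sigma)}\le1,\ \|G\|_{L^{p'}(w)}\le1\}.
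\]
This set is convex, and it is compact and metrizable in the weak topology.

For $(F,G)\in X$ put $f=F\sigma$ and $g=Gw$. These are weights, and \eqref{eq:N} gives
\begin{equation}\label{eq:decay}
m(R)\le\frac1{|R|}\int_R\cM(f,g)\le\frac N{|R|}.
\end{equation}
So $(f,g)$ is admissible. Let $\fM$ be its layered maximal operator. By Lemma \ref{lem:layer}, \eqref{eq:N} and duality,
\[
\|\fM f\|_{L^p(w)}\le C_nN,\qquad\|\fM g\|_{L^{p'}(\sigma)}\le C_nN .
\]
Take $K=CN$, with $C$ so large that
\[
\|(\fM g/K)^{p'-1}\|_{L^p(\sigma)}\le\tfrac12,\qquad\|(\fM f/K)^{p-1}\|_{L^{p'}(w)}\le\tfrac12 .
\]
Define $\Gamma(F,G)$ as the set of $(F',G')\in X$ such that
\[
F'\ge(\fM g/K)^{p'-1}\quad\sigma\text{-a.e.},\qquad G'\ge(\fM f/K)^{p-1}\quad w\text{-a.e.}
\]
This set is convex. It is nonempty, since we may add $F_0$ and $G_0$ to the two right-hand sides.

We check that the graph of $\Gamma$ is closed. Suppose that $(F_j,G_j)\to(F,G)$ and $(F_j',G_j')\to(F',G')$ weakly, with $(F_j',G_j')\in\Gamma(F_j,G_j)$. We mark with $j$ the objects associated with $(F_j,G_j)$.

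The averages of $f_j$ and $g_j$ converge on each cube. They are also equicontinuous as functions of the cube, because
\[
\Big|\int_Rf_j-\int_{R'}f_j\Big|\le\sigma(R\triangle R')^{1/p'},
\]
and similarly for $g_j$. Hence $m_j\to m$ uniformly on the compact family of cubes that contain a given $Q$ and have volume at most $V$. Together with \eqref{eq:decay}, this gives $m_j^*(Q)\to m^*(Q)$ for every $Q$.

The layers are defined by strict inequalities. So a cube in the $k$th layer of $(f,g)$ lies in the $k$th layer of $(f_j,g_j)$ for all large $j$. Therefore $M_kg\le\liminf_jM_k^{(j)}g_j$ at every point. Fatou's lemma for series gives
\[
\fM g\le\liminf_j\fM^{(j)}g_j .
\]
For each bounded measurable set $E$, Fatou's lemma now yields
\[
\int_EF'\sigma=\lim_j\int_EF_j'\sigma\ge\int_E(\fM g/K)^{p'-1}\sigma .
\]
The same argument applies to $G'$, so $(F',G')\in\Gamma(F,G)$.

Let $(F,G)$ be a fixed point of $\Gamma$. Then $f=F\sigma\ge\sigma(\fM g/K)^{p'-1}$ and $g=Gw\ge w(\fM f/K)^{p-1}$ almost everywhere. This is \eqref{eq:fac}.
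\end{proof}

The second step turns a factorization into a bump condition.

\begin{proposition}\label{pro:bump}
If \eqref{eq:fac} holds for an admissible pair, then $[w,\sigma]_{\mathcal B_p}\le CK$.
\end{proposition}

\begin{proof}
Replacing $w$ by $K^{1-p}w$ and $\sigma$ by $K^{1-p'}\sigma$, we may assume $K=1$.

Given a cube $Q$, choose $k$ with $2^{k-1}<m^*(Q)\le2^k$, and a cube $R\supset Q$ with $m(R)>2^{k-1}$. Both $Q$ and $R$ belong to $\cL_k$. Consider the segment in the plane from
\[
\big(\av{f}_Q,\av{g}_Q\big)\quad\text{to}\quad\big(\max\{\av{f}_Q,\av{f}_R\},\ \max\{\av{g}_Q,\av{g}_R\}\big).
\]
The product of the coordinates is at most $2^k$ at the first point and exceeds $2^{k-1}$ at the second. So the segment contains a point $(a,b)$ with $2^{k-1}<ab\le2^k$. On $Q$ we have
\[
\av{f}_Q\le a\le M_kf,\qquad\av{g}_Q\le b\le M_kg .
\]
Assign to $Q$ the integers $i,j$ with $2^i\le a<2^{i+1}$ and $2^j\le b<2^{j+1}$. Then $k-2\le i+j\le k$.

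Let $U_{ij}$ be the union of the cubes to which $(i,j)$ is assigned; it is an open set. If $x\in U_{ij}$, then $2^j\le M_kg(x)$ for some $k$ with $k-2\le i+j\le k$. For given $k$ and $j$ there are only three such $i$. Summing a geometric series in $j$ and then summing in $k$, we get the first of the inequalities
\begin{equation}\label{eq:sum}
\sum_{i,j}2^j\chi_{U_{ij}}\le6\,\fM g,\qquad\sum_{i,j}2^i\chi_{U_{ij}}\le6\,\fM f .
\end{equation}
The second is symmetric.

Put $l(i,j)=\lceil i/p'-j/p\rceil$ and
\[
\theta_l=\frac1{6\,\fM g}\sum_{l(i,j)=l}2^j\chi_{U_{ij}},\qquad
\eta_{-l}=\frac1{6\,\fM f}\sum_{l(i,j)=l}2^i\chi_{U_{ij}} .
\]
Where a denominator is infinite we set the function equal to $0$; the corresponding weight vanishes there by \eqref{eq:fac}. By \eqref{eq:sum}, both sequences are splittings.

Let $Q$ have indices $(i,j)$, and let $l=l(i,j)$. On $Q$, \eqref{eq:fac} gives
\[
\sigma\theta_l^{1-p'}\le C2^{-j(p'-1)}f,\qquad w\,\eta_{-l}^{1-p}\le C2^{-i(p-1)}g .
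\]
Averaging over $Q$,
\[
\av{\sigma\theta_l^{1-p'}}_Q\le C2^{i-j(p'-1)}\le C2^{lp'},\qquad
\av{w\,\eta_{-l}^{1-p}}_Q\le C2^{j-i(p-1)}\le C2^{-lp}.
\]
Apply Lemma \ref{lem:Young} to $(p,\sigma,\theta)$ and to $(p',w,\eta)$. We obtain $\Phi$ and $\Psi$, independent of $Q$, with $\alpha_p(\bar\Phi)\le1$, $\alpha_{p'}(\bar\Psi)\le1$ and
\[
\|\sigma^{1/p'}\|_{\Phi,Q}\|w^{1/p}\|_{\Psi,Q}\le C2^l\,2^{-l}=C. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:CZ}, condition (i) means that $N_p(w,\sigma)<\infty$, and the supremum over $T$ is comparable to $N_p(w,\sigma)$. Propositions \ref{pro:fac} and \ref{pro:bump} give
\[
[w,\sigma]_{\mathcal B_p}\le C\inf K\le CN_p(w,\sigma).
\]
To close the circle, let $\alpha_p(\bar\Phi)\le1$ and $\alpha_{p'}(\bar\Psi)\le1$, and let $B$ be the supremum in \eqref{eq:bump}. By \eqref{eq:Holder},
\[
\cM(\phi,\psi)\le4B\,M_{\bar\Phi}(\phi\sigma^{-1/p'})\,M_{\bar\Psi}(\psi w^{-1/p}).
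\]
H\"older's inequality and Lemma \ref{lem:Bp} give $N_p(w,\sigma)\le CB$. Hence
\begin{equation}\label{eq:NB}
N_p(w,\sigma)\le C[w,\sigma]_{\mathcal B_p}. \qedhere
\end{equation}
\end{proof}

We turn to the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
One inequality is \eqref{eq:NB}. For the other, assume $f,g\ge0$ and $\cM(f,g)\in L^1$. Then $f$ and $g$ are weights, and the pair is admissible as in \eqref{eq:decay}. By Lemma \ref{lem:layer}, both $\int f\,\fM g$ and $\int g\,\fM f$ are at most $C\|\cM(f,g)\|_{L^1}$. Put
\[
w=g\,(\fM f)^{1-p},\qquad\sigma=f\,(\fM g)^{1-p'}.
\]
These are weights, since $\fM f\ge Mf$ and $\fM g\ge Mg$ are locally bounded below. Proposition \ref{pro:bump} gives $[w,\sigma]_{\mathcal B_p}\le C$, and
\[
\|f\|_{p,\sigma}\|g\|_{p',w}=\Big(\int f\,\fM g\Big)^{1/p}\Big(\int g\,\fM f\Big)^{1/p'}\le C\|\cM(f,g)\|_{L^1}.
\]
The statement on operators follows from this formula, the inequality $\int|T\phi||\psi|\le\|T\phi\|_{L^p(w)}\|\psi\|_{p',w}$, and duality.
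\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:extra}]
If $f=0$, then $u=0$, as we see by taking $w=\sigma=1$. Otherwise, the hypothesis and H\"older's inequality give, for every $g$ and all weights $w_0,\sigma_0$,
\[
\int|ug|\le[w_0,\sigma_0]_{\mathcal B_{p_0}}\|f\|_{p_0,\sigma_0}\|g\|_{p_0',w_0}.
\]
Taking the infimum by Corollary \ref{cor:sparse} and then using \eqref{eq:NB}, we get
\[
\int|ug|\le C\|\cM(f,g)\|_{L^1}\le C[w,\sigma]_{\mathcal B_p}\|f\|_{p,\sigma}\|g\|_{p',w}.
\]
We conclude by duality.
\end{proof}

For one-sided bumps the splitting can be written down explicitly. We use the exponential damping from Jones' solution of the $\bar\partial$ problem \cite{Jo2}.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $N=\sup_{\cS}\|A_{\cS}(\cdot\sigma)\|_{L^p(w)}$. For $\cS$ sparse in a lattice $\cD$ and $R\in\cD$, \eqref{eq:Holder} gives
\begin{align*}
\sum_{S\in\cS,\,S\subset R}\av{\sigma}_S^pw(S)&\le C[w,\sigma,\Phi]_{A_p}\sum_{S\in\cS,\,S\subset R}\|\sigma^{1/p}\|_{\bar\Phi,S}^p|E_S|\\
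&\le C[w,\sigma,\Phi]_{A_p}[\sigma,\bar\Phi]_{W_p}\,\sigma(R).
\end{align*}
The dyadic Carleson embedding theorem yields $N^p\le C[w,\sigma,\Phi]_{A_p}[\sigma,\bar\Phi]_{W_p}$; this is the argument of \cite{PR}. If $\alpha_p(\bar\Phi)\le1$, then $[\sigma,\bar\Phi]_{W_p}\le C$ by Lemma \ref{lem:Bp}. It remains to find, when $N<\infty$, a $\Phi$ with $\alpha_p(\bar\Phi)\le1$ and $[w,\sigma,\Phi]_{A_p}\le CN^p$.

Fix $\cD=\cD^t$. Call two cubes equivalent if they have a common ancestor, and in each class choose a chain $R_0\subset R_1\subset\cdots$ of successive parents. Let $\cS$ be generated from all the $R_j$ as follows. The children of $S$ are the maximal $Q\subsetneq S$ such that
\[
\av{\sigma}_Q>8\av{\sigma}_S,\quad\text{or}\quad\av{w}_Q>8\av{w}_S,\quad\text{or}\quad(S,Q)=(R_j,R_{j-1}).
\]
They cover at most $3/4$ of $S$, so $\cS$ is sparse. Every $Q\in\cD$ lies in a smallest $S\in\cS$, and then $\av{\sigma}_Q\le8\av{\sigma}_S$ and $\av{w}_Q\le8\av{w}_S$.

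Put
\[
\rho_S=N^{-p}\av{w}_S\av{\sigma}_S^{p-1},\qquad H_R=\sum_{S\in\cS,\,S\subset R}\rho_S\chi_S .
\]
Testing $A_{\cS}$ on $\sigma\chi_R$ gives $\int H_R\,\sigma\le\sigma(R)$ for all $R\in\cD$. In particular $\rho_S\le1$. Expand $H_R^j$ over decreasing chains of cubes and apply this bound $j$ times, starting with the smallest cube. We obtain $\int H_R^j\sigma\le j!\,\sigma(R)$, and so
\begin{equation}\label{eq:JN}
\int_Re^{H_R/2}\sigma\le2\sigma(R).
\end{equation}

Let $\epsilon=(p-1)/2$ and $\vartheta_S=\epsilon\rho_Se^{-\epsilon H_S}\chi_S$. At a given point, either all $\vartheta_S$ vanish, or the intervals $(H_S-\rho_S,H_S)$, for the cubes $S$ containing that point, are disjoint subsets of $(0,\infty)$. Thus $\sum_S\vartheta_S\le\int_0^\infty\epsilon e^{-\epsilon s}ds=1$.

Let $Q\in\cD$ with $w(Q)\sigma(Q)>0$, and let $S$ be the smallest cube of $\cS$ containing it. Then $H_S\le1+H_Q$ on $Q$. Since $\epsilon(p'-1)=1/2$, \eqref{eq:JN} gives
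\begin{equation}\label{eq:lam}
\av{\sigma\vartheta_S^{1-p'}}_Q\le C\rho_S^{1-p'}\av{\sigma}_S=C\lambda_S^{p'},\qquad\lambda_S=N\av{w}_S^{-1/p}.
\end{equation}
Let $\theta_l$ be $3^{-n}$ times the sum of the $\vartheta_S$, over all $3^n$ lattices, with $2^{l-1}<\lambda_S\le2^l$. This is a splitting; let $\Phi$ be given by Lemma \ref{lem:Young}.

An arbitrary cube $Q_0$ lies in a cube $Q$ of one of the lattices with $|Q|\le6^n|Q_0|$. If $w(Q_0)\sigma(Q_0)>0$, then \eqref{eq:lam} gives $\|\sigma^{1/p'}\|_{\Phi,Q_0}\le C\lambda_S$, while $\av{w}_{Q_0}\le C\av{w}_S$. Hence $[w,\sigma,\Phi]_{A_p}\le CN^p$.
\end{proof}

The last proof is a separation argument, close in spirit to the one relating Carleson and sparse coefficients \cite{Ha}.

\begin{proof}[Proof of Theorem \ref{thm:M}]
Condition \eqref{eq:M} can be written as
\begin{equation}\label{eq:M2}
\av{\sigma}_Q^pw(Q)\le K\int_Q\theta_{k(Q)}\sigma .
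\end{equation}
Assume it holds, and let $R\in\cD=\cD^t$. For each $k$, apply it to the maximal cubes $Q\subset R$ of $\cD$ with $k(Q)=k$. These are disjoint, so the dyadic maximal operator satisfies
\[
\int_RM^{\cD}(\sigma\chi_R)^pw\le2^pK\sum_k\int_R\theta_k\sigma\le2^pK\sigma(R).
\]
By the dyadic form of Sawyer's theorem \cite{Sa,Mo}, $\|M^{\cD}(\cdot\sigma)\|_{L^p(w)}^p\le CK$. Finally, $M\le6^n\sum_tM^{\cD^t}$.

Conversely, let $N=\|M(\cdot\sigma)\|_{L^p(w)}<\infty$. It suffices to treat one lattice, since we can then average the $3^n$ splittings. The splittings form a convex compact set in the product of the weak$^*$ topologies of $L^\infty$. So it is enough to satisfy \eqref{eq:M2} on an arbitrary finite family of cubes. By separation in finite dimensions, this is possible provided that, for all $c_Q\ge0$,
\begin{equation}\label{eq:dual}
\sum_Qc_Q\av{\sigma}_Q^pw(Q)\le K\int\big(\max_kh_k\big)\sigma,\qquad h_k=\sum_{k(Q)=k}c_Q\chi_Q .
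\end{equation}
Indeed, the last integral is the maximum of $\sum_Qc_Q\int_Q\theta_{k(Q)}\sigma$ over all splittings.

Let $V_{k,s}=\{h_k>s\}$ and $V_s=\bigcup_kV_{k,s}$. Since dyadic cubes are nested or disjoint, $V_{k,s}$ is a union of cubes with $k(Q)=k$. Hence $M(\sigma\chi_{V_s})\ge2^k$ on $V_{k,s}$, and
\[
\sum_k2^{kp}w(V_{k,s})\le2\int M(\sigma\chi_{V_s})^pw\le2N^p\sigma(V_s).
\]
Integrating over $s>0$ gives \eqref{eq:dual} with $K=2^{p+1}N^p$.
\end{proof}

\section{Appendix}

We show that the condition \eqref{eq:Ap} admits no factorization in terms of the usual maximal operator.

\begin{proposition}
Let $1<p<\infty$. There is a pair of weights on $\R$ that satisfies \eqref{eq:Ap} and for which \eqref{eq:plain} fails for all $K$ and all locally integrable $f,g\ge0$.
\end{proposition}

\begin{proof}
Let $s=2p/(p+1)>1$. For $j\ge1$ put $\epsilon_j=j^{-s/p}$ and $J_j=(2^{-j},2^{-j}+\epsilon_j2^{-j-1})$. Define
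\[
w=2^j\epsilon_j^{p-1},\qquad\sigma=2^{-j(p'-1)}\epsilon_j^{-1}\qquad\text{on }J_j,
\]
and $w=\sigma=0$ elsewhere. Then $w\sigma^{p-1}=1$ on $J_j$, $w(J_j)=j^{-s}/2$ and $\sigma(J_j)=2^{-jp'}/2$.

On an interval that meets only one $J_j$, the product in \eqref{eq:Ap} is at most $1$. Suppose that an interval $I$ meets several, and let $j$ be the least index. Then $|I|\ge2^{-j-2}$, $w(I)\le C$ and $\sigma(I)\le C2^{-jp'}$. So \eqref{eq:Ap} holds.

Assume \eqref{eq:plain}; from now on constants may depend on $f,g,K$. Since $f$ is not zero a.e., $Mf\ge c$ on $(0,1)$, and so $g\ge cw$. On $J_j$ this gives
\[
Mg\ge c2^jw\big((0,2^{1-j})\big)\ge c2^jj^{1-s}.
\]
Using the two inequalities of \eqref{eq:plain} in turn, we find on $J_j$ that
\[
Mf\ge f\ge c\,\epsilon_j^{-1}j^{(1-s)(p'-1)},\qquad g\ge c\,w\,(Mf)^{p-1}\ge c2^jj^{1-s}.
\]
Therefore $\int_{J_j}g\ge cj^{1-s-s/p}=c/j$, and $g$ is not integrable near $0$. This is a contradiction.
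\end{proof}

The example can be made strictly positive. First add $\min\{1,(Mw)^{1-p'}\}$ to $\sigma$, and then add $(M\sigma)^{1-p}$, computed with the new $\sigma$, to $w$. Both steps preserve \eqref{eq:Ap}, and enlarging the weights cannot restore \eqref{eq:plain}.

\end{document}
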